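\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hk}{\hat{k}}

\title{A Short Proof of \\ False Discovery Rate Control for ForwardStop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the ForwardStop rule of G'Sell, Wager, Chouldechova and Tibshirani,
which decides how far down an ordered list of hypotheses to reject. Their main
theorem says that the rule controls the false discovery rate, wherever in the
list the true nulls may lie. We give a short new proof of this theorem. The
transformed null $p$-values are the waiting times of a Poisson process. This
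yields a pathwise bound on the false discovery proportion, and the mean of the
bound follows from the ratio of two consecutive Poisson probabilities. The proof
uses no martingales, no R\'enyi representation and no passage to a limit.
\end{abstract}

\noindent\emph{Keywords:} false discovery rate, ordered hypotheses, stopping
rule, Poisson process

\section{Introduction}

Suppose that hypotheses $H_1, \ldots, H_m$ come to us in a fixed order, with
$p$-values $p_1, \ldots, p_m$, and that our only decision is where to cut the
list: we pick an index $\hk$ and reject everything up to it. We would like the
expected fraction of true nulls among the rejections, the False Discovery Rate
\citep[FDR,][]{bh}, to be at most $\alpha$. Problems of this kind arise when
choosing a model along a regression path.

\citet{gsell} solved this problem with a rule called \emph{ForwardStop}. In this
paper we prove their guarantee, under the same assumptions and with the same
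constant, in two paragraphs.

\subsection{The ForwardStop Rule}

For a level $0 < \alpha < 1$, \emph{ForwardStop} rejects $H_1, \ldots, H_{\hk}$,
where
\begin{equation}
\label{eq:forward}
\hk = \max\left\{k \in \{1, \ldots, m\} : \sum_{i=1}^k Y_i \leq \alpha k\right\},
\qquad Y_i = -\log(1 - p_i).
\end{equation}
Here and below, the maximum of an empty set is $0$.

A null $Y_i$ is a standard exponential variable, so for fixed $k$ the sum in
\eqref{eq:forward} is on average at least the number of nulls among the first
$k$ hypotheses. The difficulty is that $\hk$ is chosen because this sum is
small. Our approach is to regard the null $Y_i$ as waiting times. The condition
that a sum is small then becomes the condition that a Poisson count is large,
and the effect of selecting on such counts can be computed exactly.

\subsection{Related Work}

The closest earlier work is the original proof
\citep[Theorem 2 in the arXiv version]{gsell}, which has three stages. It first
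studies an auxiliary rule built from the representation of \citet{renyi}, in the
case where all nulls come last, by optional stopping of a backward martingale in
continuous time. It then allows nulls and non-nulls to mix, by introducing
oracle statistics that depend on the number of remaining nulls and adapting the
martingale argument. Finally, it recovers \eqref{eq:forward} from the oracle
rule by padding the list with nulls and letting their number tend to infinity.
Our proof works with \eqref{eq:forward} itself and treats all arrangements of
the nulls at once, so none of these stages is needed. The same paper analyzes
two further rules, \emph{StrongStop} and \emph{TailStop}. Their guarantees
reduce quickly to results of \citet{simes}, \citet{bh} and \citet{by}, and we do
not revisit them.

\citet{libarber} place \emph{ForwardStop} and the SeqStep rule of \citet{bc} in
a common family of accumulation tests; see also \citet{star}, and \citet{nguyen}
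for an expository account. As Li and Barber point out, their general bounds are
weaker for \emph{ForwardStop} than the theorem of \citet{gsell}: they add an
offset to the denominator of the FDR or to the rule. We are not aware of an
earlier proof of the exact theorem by a route other than the original one.

Our tools are classical. Lemma \ref{lemm:poisson} below is the Poisson
counterpart of the optional stopping identity that \citet{sts} used for the
Benjamini--Hochberg (BH) procedure, and is related to the ballot theorems of
\citet{takacs}. Its proof imitates the leave-one-out analysis of BH, in which
one null $p$-value is replaced by zero \citep{by,fz,wang}. The identity that
drives it is that of \citet{chen}, a special case of the formula of
\citet{mecke}. Absorbing the non-null $p$-values into thresholds for the null
ones is also familiar for BH \citep[e.g.,][]{bs}, and a Poisson process is
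implicit in the limit taken by \citet{gsell}. Our contribution is the direct
reduction of \emph{ForwardStop} to Lemma \ref{lemm:poisson}, by way of the
pathwise inequality \eqref{eq:pathwise}.

\subsection{Outline of this paper}

Section \ref{sec:theory} states the Poisson lemma and the theorem, and explains
how they fit together. Section \ref{sec:example} gives an example showing why
the exact null distribution has to enter the argument. Appendix \ref{sec:proofs}
contains both proofs in full.

\section{False Discovery Rate Control via Poisson Counts}
\label{sec:theory}

Let $N \subseteq \{1, \ldots, m\}$ be the set of true nulls, and write
$$ V(k) = \left|\{i \in N : i \leq k\}\right| $$
for the number of false discoveries made by cutting at $k$. We adopt the model
of \citet{gsell}: conditionally on the non-null $p$-values, which are arbitrary,
\begin{equation}
\label{eq:setup}
\text{the $p_i$ with $i \in N$ are independent and uniform on $[0, 1]$.}
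\end{equation}

\subsection{A BH-Type Bound for a Poisson Process}

Let $E_1, E_2, \ldots$ be independent standard exponential variables, and let
\begin{equation}
\label{eq:pi}
\Pi(t) = \left|\{j \geq 1 : E_1 + \cdots + E_j \leq t\}\right|
\end{equation}
be the Poisson process with these waiting times. The only outside fact that we
use is its basic property \citep[Chapter 4]{kingman}: for each $t > 0$, the
count $\Pi(t)$ is Poisson with mean $t$, and is independent of the later
increments $(\Pi(u) - \Pi(t))_{u \geq t}$.

Imagine inspecting $\Pi$ at finitely many fixed times, each with its own quota,
and reporting the latest time at which the quota is met. At a fixed time,
$\Pi(t)/t$ has mean one. The following lemma says that selecting the time in
this way cannot raise the mean.

\begin{lemma}
\label{lemm:poisson}
Let $(t_k, v_k)$, $k \in K$, be finitely many non-random pairs with $t_k > 0$,
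and let
$$ \tau = \max\left\{t_k : k \in K, \ \Pi(t_k) \geq v_k\right\}. $$
Then, with the convention $0/0 = 0$, we have $\EE{\Pi(\tau)/\tau} \leq 1$.
\end{lemma}

Note that the times $t_k$ need not be distinct or increasing in $k$, and that
the quotas $v_k$ are unrestricted.

\subsection{From Poisson Counts to Ordered Selection}

To see the connection with \eqref{eq:forward}, think of $\alpha k$ as a budget
for the first $k$ hypotheses. After paying for the non-nulls, we are left with
\begin{equation}
\label{eq:tk}
t_k = \alpha k - \sum_{i \leq k, \ i \notin N} Y_i.
\end{equation}
The index $k$ satisfies the inequality in \eqref{eq:forward} when the first
$V(k)$ null waiting times fit into what is left, that is, when the quota $V(k)$
is met at time $t_k$.

\emph{ForwardStop} picks the largest \emph{index} whose quota is met, whereas
Lemma \ref{lemm:poisson} picks the largest \emph{time}. These can differ,
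because $t_k$ drops at every non-null with $Y_k > \alpha$. The key observation
is that the difference does no harm. The time $\tau$ is late enough for
$\Pi(\tau)$ to count every false discovery, and yet it never exceeds the total
budget $\alpha \hk$. Hence
\begin{equation}
\label{eq:pathwise}
\frac{V(\hk)}{\max\{\hk, 1\}} \leq \alpha \, \frac{\Pi(\tau)}{\tau},
\end{equation}
and taking expectations gives the result.

\begin{theo}[\citealp{gsell}]
\label{theo:forward}
Let $p_1, \ldots, p_m \in [0, 1]$ satisfy \eqref{eq:setup} for an arbitrary set
$N \subseteq \{1, \ldots, m\}$. Then the \emph{ForwardStop} rule
\eqref{eq:forward} satisfies
$$ \EE{\frac{V(\hk)}{\max\{\hk, 1\}}} \leq \alpha. $$
\end{theo}

\section{Example: Conservative Null $p$-Values}
\label{sec:example}

Our argument uses the exact exponential law of the null $Y_i$. One might hope
that it would suffice to have independent nulls with $\PP{p_i \leq x} \leq x$
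for all $x$, as it does for BH. The following example, which plays no part in
the proof, shows that the theorem would then be false.

Take $m = 3$ and $N = \{1, 2\}$. Let $Y_1 = \max\{E_1, \alpha\}$, $Y_2 = E_2$
and $Y_3 = 0$, so that $p_1$ is conservative and $p_2$ is uniform. We get
$\hk = 3$ when $Y_1 + Y_2 \leq 3\alpha$, and $\hk = 1$ when $Y_1 = \alpha$ and
$Y_2 > 2\alpha$; otherwise $\hk = 0$. The FDR is therefore
$$ \frac{2}{3}\left(1 - e^{-2\alpha} - 2\alpha e^{-3\alpha}\right)
 + \left(1 - e^{-\alpha}\right) e^{-2\alpha}
 = \alpha + \frac{\alpha^2}{6} + O\left(\alpha^3\right), $$
which exceeds $\alpha$ for small $\alpha$. At $\alpha = 0.05$ it is about
$0.0502$.

\section{Conclusions}

We have derived the FDR guarantee for \emph{ForwardStop} from one pathwise
inequality and one Poisson identity. Interspersed nulls, which need a second
construction in the original proof, only change the order of the times $t_k$,
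and Lemma \ref{lemm:poisson} does not depend on that order.

The linear form of the budget plays no role either. If $\alpha k$ is replaced in
\eqref{eq:forward} and \eqref{eq:tk} by any fixed sequence
$0 < c_1 \leq \cdots \leq c_m$, the same proof gives
$\mathbb{E}[V(\hk)/c_{\hk}] \leq 1$, where the ratio is read as $0$ when
$\hk = 0$.

\appendix

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lemm:poisson}]
Define $\tau'$ like $\tau$, but with $\Pi + 1$ in place of $\Pi$. Fix one of the
times $t \in \{t_k : k \in K\}$, and let $D = (\Pi(u) - \Pi(t))_{u \geq t}$. The
event $\{\tau = t\}$ says that $\Pi(t_k) \geq v_k$ holds for some $k$ with
$t_k = t$ and for no $k$ with $t_k > t$. It involves $\Pi$ only on
$[t, \infty)$, so there is a function $g$ such that
$$ \one\{\tau = t\} = g(\Pi(t), D)
\qquad \text{and} \qquad
\one\{\tau' = t\} = g(\Pi(t) + 1, D). $$
The count $\Pi(t)$ is independent of $D$ and is Poisson with mean $t$, so that
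$(j/t) \, \PP{\Pi(t) = j} = \PP{\Pi(t) = j - 1}$ for $j \geq 1$. Therefore
$$ \EE{\frac{\Pi(t)}{t} \, \one\{\tau = t\}}
= \sum_{j \geq 1} \PP{\Pi(t) = j - 1} \, \EE{g(j, D)}
= \PP{\tau' = t}. $$
Summing over the distinct times $t$ gives
$\EE{\Pi(\tau)/\tau} = \PP{\tau' > 0} \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:forward}]
Condition on the non-null $p$-values, so that the $t_k$ in \eqref{eq:tk} are
non-random. By \eqref{eq:setup}, the null $Y_i$ are independent standard
exponentials. Take them, in order, as the first $|N|$ waiting times in
\eqref{eq:pi}, and draw the remaining waiting times independently. If
$V(k) \geq 1$, then the null $Y_i$ with $i \leq k$ add up to the $V(k)$-th
arrival time of $\Pi$, which is positive. So, for such $k$,
\begin{equation}
\label{eq:equiv}
\sum_{i=1}^k Y_i \leq \alpha k
\quad \Longleftrightarrow \quad
t_k > 0 \ \text{ and } \ \Pi(t_k) \geq V(k).
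\end{equation}
Let $\tau$ be as in Lemma \ref{lemm:poisson}, with $v_k = V(k)$ and
$K = \{k : V(k) \geq 1, \ t_k > 0\}$. Suppose that $V(\hk) \geq 1$. Applying
\eqref{eq:equiv} to $\hk$ shows that $0 < t_{\hk} \leq \tau$ and
$$ V(\hk) \leq \Pi(t_{\hk}) \leq \Pi(\tau). $$
Moreover, $\tau = t_l$ for some $l \in K$ with $\Pi(t_l) \geq V(l)$. Applying
\eqref{eq:equiv} to $l$ shows that $l \leq \hk$, and since the $Y_i$ are
non-negative,
$$ \tau = t_l \leq \alpha l \leq \alpha \hk. $$
These two displays give \eqref{eq:pathwise}, which is trivial when $V(\hk) = 0$.
By Lemma \ref{lemm:poisson}, the right side of \eqref{eq:pathwise} has
conditional mean at most $\alpha$. Averaging over the non-null $p$-values
completes the proof.
\end{proof}

\end{document}
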